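\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\uExt}{\underline{Ext}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\grmod}{grmod}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\tails}{tails}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gldim}{gldim}
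\DeclareMathOperator{\HSL}{HSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\fchar}{char}
\newcommand{\uCM}{\underline{\operatorname{CM}}^{\ZZ}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quotient Singularities beyond the Koszul Case]
{Tilting Objects over Noncommutative Quotient Singularities beyond the Koszul Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tilting object turns a stable category of maximal Cohen-Macaulay modules into a derived category.
Mori and Ueyama constructed one over Gorenstein isolated quotient singularities $S^G$, where $S$ is an AS-regular Koszul algebra.
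This paper determines how far the Koszul hypothesis can be relaxed.
Let $S$ be a noetherian AS-regular algebra of dimension $d$ and Gorenstein parameter $\ell$.
We show that $\uCM(S^G)$ has a tilting object provided that $\Tor_p^S(k,k)$ lives in degrees at most $p\ell/(d-1)$ for all $p$, and that the constant $\ell/(d-1)$ is optimal for every $d\geq 3$.
In particular, for algebras generated in degree $1$, the Koszul hypothesis can be deleted if $d\leq 4$. We show that it cannot be deleted if $d\geq 6$.
The existence theorem also holds for semisimple Hopf actions.
\end{abstract}

\maketitle

\section{Introduction}

The stable category of graded maximal Cohen-Macaulay modules is a basic invariant of a graded Gorenstein algebra. When it has a tilting object, it can be studied by the methods of finite dimensional algebras. Iyama and Takahashi \cite{IT} found such an object for every Gorenstein isolated quotient singularity with its standard grading. Their theorem has the following noncommutative extension, in which $e=\frac1{|G|}\sum_{g\in G}g$ and $\HSL(S)$ is the group of graded automorphisms of homological determinant $1$.

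\begin{theorem}[Mori and Ueyama \cite{MU2}]\label{thm.MU}
Suppose that $S$ is a noetherian AS-regular Koszul algebra of dimension $d\geq2$, that $G\leq\HSL(S)$ is a finite group of order invertible in $k$, and that $\dim_k S*G/(e)<\infty$. Then $\uCM(S^G)$ has a tilting object whose endomorphism algebra has finite global dimension.
\end{theorem}

Thibault \cite{T} asked more generally when $\uCM(e\Lambda e)$ has a tilting object, where $\Lambda$ is an AS-regular algebra, not necessarily connected, and $e$ is an idempotent. In Setting \ref{set} below with $\dim_k\Lambda/(e)<\infty$, he showed that a silting object always exists; see also \cite{FW}. He obtained a tilting object in two cases. One concerns Gorenstein parameter $2$ and extends the work of Amiot, Iyama and Reiten \cite{AIR} on parameter $1$. In the other, the Beilinson algebra of $\Lambda$ is levelled and Koszul. If $\Lambda=S*G$ with $S$ generated in degree $1$, either case forces $S$ to be Koszul. Thus even the cubic AS-regular algebras of dimension $3$ are not covered.

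One would like simply to delete the word ``Koszul'' from Theorem \ref{thm.MU}. We show that the resulting statement is false, and we find the optimal linear bound that can replace Koszulity. Put
\[
t_p(S):=\max\{t\mid \Tor^S_p(k,k)_t\neq0\}.
\]
We allow a semisimple Hopf algebra $H$ in place of $kG$, and then $e$ denotes the normalized integral of $H$. Our main result is the following.

\begin{theorem}[Theorem \ref{thm.main}]\label{Ithm1}
Let $S$ be a noetherian connected AS-regular algebra of dimension $d\geq 2$ and Gorenstein parameter $\ell$, with generators in arbitrary positive degrees. Let a semisimple Hopf algebra $H$ act on $S$ with trivial homological determinant, and assume that $\dim_k S\#H/(e)<\infty$. If
\begin{equation}\label{bound}
t_p(S)\leq \frac{p\,\ell}{d-1}\qquad\text{for } 1\leq p\leq d,
\end{equation}
then $\uCM(S^H)$ has a tilting object. Moreover, $\uCM(S^H)\cong\cD^b(\fmod\Gamma)$ for a finite dimensional algebra $\Gamma$ of finite global dimension.
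\end{theorem}

By Proposition \ref{prop.cases}, the bound \eqref{bound} holds
\begin{itemize}
\item for every Koszul algebra $S$, so that Theorem \ref{thm.MU} is a special case;
\item for every $S$ of dimension $2$;
\item for every $S$ of dimension at most $4$ which is generated in degree $1$;
\item for a polynomial algebra with weights $w_1\leq\dots\leq w_d$ exactly when $(d-1)w_d\leq\sum_i w_i$.
\end{itemize}
For a finite group $G\leq \HSL(S)$, the finiteness assumption can be removed as well: under \eqref{bound}, a tilting object exists if and only if $S^G$ is a graded isolated singularity (Corollary \ref{cor.iff}). That corollary uses the recent noncommutative Auslander theorem of Sciandra \cite{Sc}. None of our other results does.

Our second theorem shows that the bound cannot be improved.

\begin{theorem}[Examples \ref{ex.sharp} and \ref{ex.lie}]\label{Ithm2}
Assume that $\fchar k=0$.
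\begin{enumerate}
\item For every $d\geq3$ and every $c>1$, there are a weighted polynomial algebra $S$ in $d$ variables with $t_p(S)\leq c\,p\ell/(d-1)$ for all $p$, and a cyclic group $G\leq\SL(d,k)$ of graded automorphisms with $\dim_kS*G/(e)<\infty$, such that $\uCM(S^G)$ has no tilting object.
\item For every $d\geq6$, there are a noetherian AS-regular domain $S$ of dimension $d$ generated in degree $1$, and a group $G\leq\HSL(S)$ of order $2$ with $\dim_kS*G/(e)=1$, such that $\uCM(S^G)$ has no tilting object.
\end{enumerate}
\end{theorem}

All these categories have full exceptional sequences, by Proposition \ref{prop.red}. For arbitrary gradings, it follows that Koszulity can be deleted from Theorem \ref{thm.MU} exactly when $d=2$. For algebras generated in degree $1$, the only dimension we leave undecided is $d=5$. We do not have a necessary and sufficient condition for each individual pair $(S,G)$, although Proposition \ref{prop.exact} gives one for three families.

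We now outline the proofs and indicate where the ideas come from. Following Amiot \cite{A} and Thibault \cite{T}, we realize the stable category inside the derived category of a Beilinson algebra, where it is generated by certain simple modules. In the Koszul case, shifts of these simple modules form a strong exceptional sequence. This fails in general. The new point is to shift a simple module of degree $t$ by $\lceil (d-1)t/\ell\rceil$. The bound \eqref{bound} and the Gorenstein symmetry of $\Tor^S(k,k)$ then force all morphisms between the shifted modules into degrees $0$ and $1$. The universal extensions of Hille and Perling \cite{HP} produce a tilting object from such a sequence. The counterexamples come from comparing the Serre functor with the minimal free resolution of $k$ over $S^G$.

\subsection{Terminologies and Notations}
The field $k$ is algebraically closed, and $D=\Hom_k(-,k)$. Graded algebras are nonnegatively graded and locally finite, and noetherian means noetherian on both sides. We write $\grmod A$ for the category of finitely generated graded right $A$-modules, and $\pi:\grmod A\to\tails A$ for the quotient by the finite dimensional modules. We set $M(n)_i=M_{n+i}$. The symbols $\Hom$ and $\Ext$ refer to degree zero maps, and $\uExt^p(M,N)=\bigoplus_n\Ext^p(M,N(n))$.

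A connected graded algebra $A$ is \emph{AS-Gorenstein} of dimension $d$ and Gorenstein parameter $\ell$ if, on both sides, it has injective dimension $d$, and $\uExt^p_A(k,A)$ is $k(\ell)$ for $p=d$ and zero otherwise. It is \emph{AS-regular} if also $\gldim A=d$. Following \cite{MM}, a graded algebra $\Lambda$ is \emph{AS-regular over $\Lambda_0$} if $\gldim\Lambda_0<\infty$, $\gldim\Lambda=d$, and $\uExt^p_\Lambda(\Lambda_0,\Lambda)$ is zero for $p\neq d$ and is isomorphic to $(D\Lambda_0)(\ell)$ on each side for $p=d$.

A noetherian graded algebra $A$ is a \emph{graded isolated singularity} if $\tails A$ has finite global dimension \cite{U}. For a noetherian AS-Gorenstein algebra $A$, we identify $\uCM(A)$ with the quotient of $\cD^b(\grmod A)$ by the perfect complexes \cite{B}.

An object $T$ of a triangulated category $\cT$ is \emph{tilting} if $\thick T=\cT$ and $\Hom(T,T[m])=0$ for $m\neq0$. A sequence $E_1,\dots,E_n$ is \emph{exceptional} if $\bigoplus_m\Hom(E_i,E_i[m])=k$ for all $i$, and $\Hom(E_j,E_i[m])=0$ for all $j>i$ and all $m$. It is \emph{full} if it generates $\cT$. By Keller's theorem \cite{K}, an idempotent complete algebraic triangulated category with a tilting object $T$ is equivalent to $\cK^b(\proj\End T)$.

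\section{Algebras and Actions}

In this section, we examine the bound \eqref{bound} and fix the class of algebras to which our construction applies.

\subsection{AS-regular Algebras}
Let $S$ be a noetherian connected AS-regular algebra of dimension $d\geq2$ and Gorenstein parameter $\ell$. The dual of the minimal free resolution of $k$ on one side is, up to shifts, its minimal free resolution on the other side. Hence
\begin{equation}\label{sym}
\dim_k\Tor_p^S(k,k)_t=\dim_k\Tor^S_{d-p}(k,k)_{\ell-t}.
\end{equation}
In particular, $t_d(S)=\ell\geq d$ and $t_{d-1}(S)<\ell$.

\begin{lemma}\label{lem.strip}
If $S$ satisfies \eqref{bound} and $\Tor^S_p(k,k)_t\neq0$, then
$p-1\leq (d-1)t/\ell\leq p$.
\end{lemma}

\begin{proof}
The second inequality is \eqref{bound} for $p\geq 1$ and is trivial for $p=0$. By \eqref{sym}, we may apply it to $(d-p,\ell-t)$. This gives $d-1-(d-1)t/\ell\leq d-p$, which is the first inequality.
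\end{proof}

The Hilbert series estimate in the next proof is in the spirit of \cite{LPWZ}, but we need no classification result and do not assume that $S$ is a domain.

\begin{proposition}\label{prop.cases}
The bound \eqref{bound} holds if $S$ is Koszul, if $d=2$, or if $d\leq4$ and $S$ is generated in degree $1$. For $S=k[x_1,\dots,x_d]$ with weights $w_1\leq\dots\leq w_d$, it is equivalent to $(d-1)w_d\leq\ell=\sum_i w_i$.
\end{proposition}

\begin{proof}
If $S$ is Koszul, then $t_p=p$ and $\ell=d$. For a polynomial algebra, $t_1=w_d$ and $t_p\leq pw_d$. In general, \eqref{bound} is automatic for $p=d-1$ and $p=d$, and it holds for $p=1$ if $S$ is generated in degree $1$. So only the case $d=4$, $p=2$ remains.

Put $n=\dim_kS_1$. Let $r=r_1\leq\dots\leq r_m$ be the degrees of the minimal relations, so that $r\geq 2$. By \eqref{sym}, this list is symmetric about $\ell/2$, and $t_2=\ell-r$. We have to show that $\ell\leq 3r$. Suppose that $\ell\geq3r+1$.

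The Hilbert series of $S$ is $1/q(z)$, where
\[
q(z)=1-nz+\sum_{i=1}^m z^{r_i}-nz^{\ell-1}+z^\ell .
\]
A noetherian graded algebra has subexponential growth \cite[Theorem 0.1]{SZ}, and $\dim_kS=\infty$. Hence $q>0$ on $[0,1)$ and $q(1)=0$. Thus $m=2n-2$, and so $n\geq2$. The function $F(y)=\exp(\ell y/2)\,q(\exp(-y))$ is even, vanishes at $0$, and is positive for $y>0$. Since $|\ell-2r_i|\leq \ell-2r$, we get
\[
0\leq 2F''(0)\leq \ell^2-n(\ell-2)^2+(n-1)(\ell-2r)^2 .
\]
This rearranges to $(n-1)(r-1)(\ell-r-1)\leq\ell-1$. As $\ell-r-1\geq\frac23(\ell-1)$, it follows that $n=r=2$. Therefore $q(z)=(1-z)^2(1+z^{\ell-2})$, and the sequence $\dim_kS_j$ is unbounded.

Write $S=A/(f)$, where $A=k\langle x,y\rangle/(\rho)$, $\deg\rho=2$, and $0\neq f\in A_{\ell-2}$. As $k$ is algebraically closed, we can choose $x,y$ so that $\rho=\alpha xy+\beta yx+\gamma y^2$. If $\alpha=\beta=0$, then $y^3$ gives a nonzero element of $\Tor_3^S(k,k)_3$. This is impossible because $\Tor_3^S(k,k)$ lives in degree $\ell-1>3$. After passing to the opposite algebra if necessary, we may thus assume that $\alpha\neq0$. Then the monomials $y^ix^j$ form a basis of $A$, so the elements $y^afx^b$ for $a,b\geq0$ are linearly independent. Hence $\dim_kS_j\leq\ell-2$ for $j\geq \ell-2$, a contradiction.
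\end{proof}

\subsection{Smash Products}
The following setting, which is essentially that of \cite{T}, is more general than we need for invariant rings.

\begin{setting}\label{set}
\leavevmode
\begin{enumerate}
\item $\Lambda$ is a noetherian AS-regular algebra over $\Lambda_0$, of dimension $d\geq2$ and Gorenstein parameter $\ell\geq1$.
\item The quiver of $\Lambda_0$ has no oriented cycles. For example, $\Lambda_0$ may be semisimple.
\item $e\in\Lambda_0$ is an idempotent such that $R:=e\Lambda e$ is a connected AS-Gorenstein algebra of dimension $d$ and Gorenstein parameter $\ell$.
\end{enumerate}
\end{setting}

Since $\Lambda$ is noetherian, so is $R$, and $\Lambda e$ and $e\Lambda$ are finitely generated $R$-modules.

Let $H$ be a finite dimensional semisimple Hopf algebra for which $S$ is a graded $H$-module algebra. The highest nonzero component of the local cohomology module $H^d_{\mathfrak m}(S)$ is one dimensional and lies in degree $-\ell$. The action has \emph{trivial homological determinant} if $H$ acts trivially on this component \cite{KKZ}. For $H=kG$, this means that $G\leq\HSL(S)$ \cite{JZ}.

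\begin{lemma}\label{lem.smash}
Suppose that the action has trivial homological determinant. Put $\Lambda=S\#H$, and let $e\in H$ be the normalized integral.
\begin{enumerate}
\item The pair $(\Lambda,e)$ is as in Setting \ref{set}, with $\Lambda_0=H$ and $R\cong S^H$.
\item If $V,V'$ are simple $\Lambda_0$-modules and $\Ext^p_\Lambda(V(-t),V'(-u))\neq0$, then $\Tor^S_p(k,k)_{u-t}\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\Lambda$ is free of finite rank over $S$ on both sides, so it is noetherian. As $\Lambda_0\cong k\otimes_S\Lambda$, we have
\[
\uExt^p_\Lambda(\Lambda_0,M)\cong\uExt^p_S(k,M)
\]
for every graded $\Lambda$-module $M$. Now $V$ is a summand of $\Lambda_0$, and $V'$ restricts to a sum of copies of $k$ over $S$. This proves (2).

The same formula shows that $\Lambda_0$ has projective dimension $d$, so $\gldim\Lambda=d$. It also gives $\uExt^p_\Lambda(\Lambda_0,\Lambda)\cong\Lambda\otimes_S\uExt^p_S(k,S)$. This left module is zero for $p\neq d$ and is $\Lambda_0(\ell)$ for $p=d$. Duality for perfect complexes shows that the right action identifies $\Lambda_0$ with its endomorphism ring, so it is free of rank one over $\Lambda_0$ on the right as well. Since $D\Lambda_0\cong\Lambda_0$, the algebra $\Lambda$ is AS-regular over $\Lambda_0$.

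Finally, $e\Lambda e\cong S^H$ is AS-Gorenstein by \cite[Theorem 3.6]{KKZ}; see \cite[Theorem 3.3]{JZ} for groups. Its local cohomology is the invariant part of that of $S$ \cite[Section 2]{KKZ}. This is concentrated in cohomological degree $d$, where its highest degree is $-\ell$. So $S^H$ has dimension $d$ and Gorenstein parameter $\ell$.
\end{proof}

\section{Derived Categories and Exceptional Sequences}

In this section, we prepare two tools. Both are essentially known, and we prove them in the form in which they will be used.

\subsection{Universal Extensions}
The construction below is due to Hille and Perling \cite{HP}, and goes back to the standardization of Dlab and Ringel \cite{DR}.

\begin{lemma}\label{lem.HP}
Let $\cT$ be a $\Hom$-finite, idempotent complete, algebraic triangulated category with a full exceptional sequence $E_1,\dots,E_n$. Assume that $\Hom(E_i,E_j[m])=0$ for all $i,j$ and all $m\notin\{0,1\}$. Then $\cT$ has a tilting object $T$. The algebra $\Gamma=\End T$ has finite global dimension and $n$ simple modules, and $\cT\cong\cD^b(\fmod\Gamma)$.
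\end{lemma}

\begin{proof}
Let $\cF$ be the closure of $\{E_1,\dots,E_n\}$ under extensions. Then $\Hom(X,Y[m])=0$ for $X,Y\in\cF$ and $m\notin\{0,1\}$.

Fix $i$ and put $X_i=E_i$. For $j=i+1,\dots,n$, define $X_j\in\cF$ by a triangle
\[
E_j^{\oplus a}\to X_j\to X_{j-1}\to E_j^{\oplus a}[1],
\]
where the components of the last map form a basis of $\Hom(X_{j-1},E_j[1])$. We claim that $\Hom(X_j,E_b[1])=0$ for all $b\leq j$. This is clear for $j=i$. For $j>i$, consider the exact sequence
\[
\Hom(E_j^{\oplus a},E_b)\to\Hom(X_{j-1},E_b[1])\to\Hom(X_j,E_b[1])\to\Hom(E_j^{\oplus a},E_b[1])=0.
\]
If $b<j$, the second term vanishes by induction. If $b=j$, the first map is surjective. This proves the claim.

Thus $T_i:=X_n$ satisfies $\Hom(T_i,\cF[1])=0$. It is an extension of $E_i$ by an object of $\thick\{E_j\mid j>i\}$. So $T=\bigoplus_i T_i$ generates $\cT$ by descending induction on $i$, and it is tilting. Hence $\cT\cong\cK^b(\proj\Gamma)$.

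Now let $X\in\cD^b(\fmod\Gamma)$. For $j=n,\dots,1$ in turn, replace $X$ by the cone of the evaluation map $\RHom(E_j,X)\otimes_kE_j\to X$. The source is perfect at each step. The final object is right orthogonal to every $E_j$, hence to $\Gamma$, so it is zero. Therefore the original $X$ is perfect, and $\gldim\Gamma<\infty$. The number of simple modules is the rank of $K_0(\cT)$, which is $n$.
\end{proof}

\subsection{Beilinson Algebras}
We work in Setting \ref{set}. Put
\[
\nabla=\End_\Lambda\Big(\bigoplus_{t=0}^{\ell-1}\Lambda(-t)\Big),\qquad
W=\bigoplus_{t=0}^{\ell-1}\pi\Lambda(-t).
\]
The algebra $\nabla$ is block triangular with diagonal blocks $\Lambda_0$, so its quiver has no oriented cycles. We use the following two theorems.
\begin{itemize}
\item (Minamoto and Mori \cite[Section 4]{MM}) The object $W$ is tilting in $\cD^b(\tails\Lambda)$, with endomorphism algebra $\nabla$. Thus $\cD^b(\tails\Lambda)\cong\cD^b(\fmod\nabla)$.
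\item (Orlov \cite[Theorem 2.5]{O}) There are a fully faithful functor $\Phi$ and a semiorthogonal decomposition
\begin{equation}\label{orlov}
\cD^b(\tails R)=\big\langle\pi R(1-\ell),\dots,\pi R,\ \Phi\,\uCM(R)\big\rangle .
\end{equation}
\end{itemize}
Let $\cL$ be the set of isomorphism classes of graded $\Lambda$-modules $V(-t)$, where $0\leq t<\ell$ and $V$ is a simple $\Lambda_0$-module with $Ve=0$.

\begin{proposition}[cf. \cite{A,T}]\label{prop.red}
In Setting \ref{set}, assume that $\dim_k\Lambda/(e)<\infty$. Then $R$ is a graded isolated singularity, and $\uCM(R)$ is equivalent to a thick subcategory of $\cD^b(\fmod\nabla)$. It has a full exceptional sequence $(\overline L)_{L\in\cL}$, for a suitable order on $\cL$, such that
\[
\Hom(\overline L,\overline{L'}[p])\cong\Ext^p_\Lambda(L,L')\qquad\text{for all }p\in\ZZ.
\]
\end{proposition}

\begin{proof}
The functor $(-)e:\grmod\Lambda\to\grmod R$ is the Serre quotient by $\grmod\Lambda/(e)$. If $Xe$ is finite dimensional, then so is $Xe\Lambda$, being a quotient of $Xe\otimes_Re\Lambda$. The module $X/Xe\Lambda$ is finite dimensional by assumption. Hence $X$ is finite dimensional exactly when $Xe$ is, and $(-)e$ induces an equivalence $\tails\Lambda\cong\tails R$. In particular, $\tails R$ has finite global dimension.

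Let $\cM\subset\grmod\Lambda$ consist of the modules concentrated in degrees $0,\dots,\ell-1$, and put $P_t=\Lambda(-t)/\Lambda(-t)_{\geq\ell}$. Then $\bigoplus_{t=0}^{\ell-1}P_t$ is a projective generator of $\cM$ with endomorphism algebra $\nabla$, so $\cM\cong\fmod\nabla$. If $P^\bullet$ is a minimal graded projective resolution of $X\in\cM$, then $P^\bullet/P^\bullet_{\geq\ell}$ is a projective resolution in $\cM$. The two resolutions have the same maps to objects of $\cM$. Hence extension groups in $\cM$ agree with those over $\Lambda$.

The resulting equivalence $\cD^b(\tails R)\cong\cD^b(\cM)$ sends $\pi R(-t)$ to $eP_t$. These objects form an exceptional sequence, so they generate an admissible subcategory $\cP$. By \eqref{orlov},
\[
\uCM(R)\cong\cD^b(\cM)/\cP\cong\cP^\perp .
\]
Since $\Hom(eP_t,X[m])=H^m(X)_te$, the category $\cP^\perp$ consists of the complexes whose cohomology is killed by $e$. It is therefore generated by the simple objects in $\cL$. As the quiver of $\nabla$ has no oriented cycles, they can be ordered into an exceptional sequence.
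\end{proof}

\section{Stable Categories and Their Tilting Objects}

In this section, we first construct tilting objects and then derive two necessary conditions for their existence.

\subsection{Existence}

\begin{theorem}\label{thm.height}
In Setting \ref{set}, assume that $\dim_k\Lambda/(e)<\infty$. Suppose that there is a function $h:\cL\to\mathbb R$ such that, for all $L,L'\in\cL$,
\begin{equation}\label{height}
\Ext^p_\Lambda(L,L')\neq0\quad\Longrightarrow\quad p-1\leq h(L')-h(L)\leq p .
\end{equation}
Then $\uCM(R)$ has a tilting object, and $\uCM(R)\cong\cD^b(\fmod\Gamma)$ for a finite dimensional algebra $\Gamma$ of finite global dimension with $|\cL|$ simple modules.
\end{theorem}

\begin{proof}
By Proposition \ref{prop.red}, the objects
\[
E_L:=\overline L\,\big[\lceil h(L)\rceil\big]\qquad(L\in\cL)
\]
form a full exceptional sequence. Suppose that $\Hom(E_L,E_{L'}[m])\neq0$. Put $x=h(L')-h(L)$ and $\delta=\lceil h(L')\rceil-\lceil h(L)\rceil$, so that $|x-\delta|<1$. Then $\Ext^p_\Lambda(L,L')\neq0$ for $p=m+\delta$, and \eqref{height} gives $0\leq p-x\leq1$. Hence
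\[
-1<m=(p-x)+(x-\delta)<2 .
\]
So $m\in\{0,1\}$, and Lemma \ref{lem.HP} applies.
\end{proof}

\begin{theorem}\label{thm.main}
Let $S$ be a noetherian connected AS-regular algebra of dimension $d\geq2$ and Gorenstein parameter $\ell$ which satisfies \eqref{bound}. Let a semisimple Hopf algebra $H$ with $n$ simple modules act on $S$ with trivial homological determinant, and assume that $\dim_kS\#H/(e)<\infty$. Then $\uCM(S^H)$ has a tilting object, and
\[
\uCM(S^H)\cong\cD^b(\fmod\Gamma)
\]
for a finite dimensional algebra $\Gamma$ of finite global dimension with $\ell(n-1)$ simple modules.
\end{theorem}

\begin{proof}
We are in Setting \ref{set} by Lemma \ref{lem.smash}(1). The trivial module is the only simple $H$-module not killed by $e$, so $|\cL|=\ell(n-1)$. Define
\[
h(V(-t))=\frac{(d-1)t}{\ell}.
\]
Then \eqref{height} holds by Lemma \ref{lem.smash}(2) and Lemma \ref{lem.strip}, and we conclude by Theorem \ref{thm.height}.
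\end{proof}

\begin{remark}
If $S$ is Koszul, then $\lceil(d-1)t/d\rceil=t$ for $0\leq t<d$, and all morphisms between the $E_L$ have degree $0$. No universal extension is needed, and $\Gamma=\bigoplus_{L,L',p}\Ext^p_\Lambda(L,L')$. This is the description by the Koszul dual found in \cite{MU2}. More generally, if $\nabla$ is levelled and Koszul, then its level function, suitably oriented, satisfies \eqref{height} with $h(L')-h(L)=p$. Thus Theorem \ref{thm.height} also contains the existence statement of \cite[Theorem B]{T} for $d\geq2$. For a cubic AS-regular algebra of dimension $3$, the shifts are $0,1,1,2$.
\end{remark}

\subsection{Necessary Conditions}

\begin{proposition}\label{prop.iso}
In Setting \ref{set}, if $\uCM(R)$ has a tilting object, then $R$ is a graded isolated singularity.
\end{proposition}

\begin{proof}
Let $T$ be a tilting object. By \eqref{orlov}, $\cD^b(\tails R)$ is generated by $\Phi T$ and the objects $\pi R(-t)$ for $0\leq t<\ell$. We have $\Hom(\Phi T,\Phi T[m])=0$ for $m\neq0$, and $\Hom(\Phi T,\pi R(-t)[m])=0$ for all $m$. Local cohomology over $R$ vanishes above degree $d$, so $\Hom(\pi R(-t),X[m])=0$ for every $X\in\cD^b(\tails R)$ and $m\gg0$. It follows that $\Hom(X,Y[m])=0$ for $m\gg0$, for any fixed $X,Y\in\cD^b(\tails R)$. In particular, there is an integer $c$ such that $\Hom(We,We[m])=0$ for $m>c$.

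Put $g=\gldim\nabla$. For $\cX\in\tails\Lambda$, the complex $\RHom(W,\cX)$ has cohomology in degrees $0,\dots,d$. So it is isomorphic to a complex of projective $\nabla$-modules in degrees $-g,\dots,d$. This means that $\cX$ is an iterated extension of objects of $\add W[i]$ with $-d\leq i\leq g$. Applying the exact functor $(-)e$, we obtain $\Ext^m(\cX e,\cY e)=0$ for all $\cX,\cY\in\tails\Lambda$ and $m>c+d+g$. Every object of $\tails R$ has the form $\cX e$, because $N\cong(N\otimes_Re\Lambda)e$. Hence $\tails R$ has finite global dimension.
\end{proof}

\begin{corollary}\label{cor.iff}
Let $S$ be a noetherian connected AS-regular algebra of dimension $d\geq2$ satisfying \eqref{bound}, for instance any such algebra generated in degree $1$ with $d\leq4$. Let $G\leq\HSL(S)$ be a finite group of order invertible in $k$. Then $\uCM(S^G)$ has a tilting object if and only if $S^G$ is a graded isolated singularity.
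\end{corollary}

\begin{proof}
Necessity is Proposition \ref{prop.iso}. For sufficiency we use two results. By \cite[Theorem 1.1]{Sc}, the natural map from $S\#H$ to the graded endomorphism algebra of $S$ over $S^H$ is an isomorphism for every inner faithful semisimple Hopf action with trivial homological determinant. This applies to $H=kG$. By \cite[Theorem 3.10]{MU1}, if this map is an isomorphism and $S^G$ is a graded isolated singularity, then $\dim_kS*G/(e)<\infty$. Now apply Theorem \ref{thm.main}.
\end{proof}

For the rest of the paper, we assume that $\fchar k=0$. The next theorem rests on the fact that the Serre functor of a finite dimensional algebra preserves the standard aisle, so that its lower Serre dimension \cite{EL} is nonnegative. Non-existence results for tilting objects in dimension one were proved in \cite{BIY,IKU}.

\begin{theorem}\label{thm.obs}
Let $R$ be a noetherian connected AS-Gorenstein algebra of dimension $d\geq2$ and Gorenstein parameter $\ell>0$ which is a graded isolated singularity. If $\uCM(R)$ has a tilting object, then there is a constant $c$ such that
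\[
\Tor^R_m(k,k)_t\neq0\quad\Longrightarrow\quad m\leq\frac{(d-1)t}{\ell}+c .
\]
\end{theorem}

\begin{proof}
By a theorem of Ueyama \cite{U}, $\uCM(R)$ has the Serre functor $\bS=(-\otimes_R\omega_R)[d-1]$, where $\omega_R$ is $R(-\ell)$ twisted on one side by a graded automorphism. Twisting fixes $k$, so $\bS(k(j))\cong k(j-\ell)[d-1]$.

Let $T$ be a tilting object, and identify $\uCM(R)$ with $\cK^b(\proj\End T)$. The subcategory
\[
\cU=\{X\mid\Hom(T,X[i])=0\text{ for all }i>0\}
\]
consists of the objects represented by complexes in degrees $\leq0$. So it is the closure under extensions of the categories $\add T[i]$ for $i\geq0$. For $i>0$, we have $\Hom(T,\bS T[i])\cong D\Hom(T,T[-i])=0$. Hence $\bS T\in\cU$, and therefore $\bS\cU\subset\cU$.

Put $Y=\bigoplus_{u=0}^{\ell-1}k(-u)$. Choose $c_1,c_2$ such that $Y[c_1]\in\cU$ and $\Hom(k,\cU[i])=0$ for $i>c_2$. Then $\Hom(k,\bS^nY[i])=0$ for all $n\geq0$ and $i>c_1+c_2$. Writing $t=n\ell+u$ with $0\leq u<\ell$, we get
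\[
\Hom_{\uCM(R)}(k,k(-t)[m])=0\qquad\text{for } m>n(d-1)+c_1+c_2 .
\]
The $d$-th syzygy of $k$ is maximal Cohen-Macaulay. So, for $m>d$, the left hand side equals $\Ext^m_R(k,k(-t))\cong D(\Tor_m^R(k,k)_t)$. We may thus take $c=\max\{d,c_1+c_2\}$.
\end{proof}

A graded algebra $R'$ is a \emph{retract} of $R$ if there are graded algebra homomorphisms $R'\to R\to R'$ whose composite is the identity.

\begin{corollary}\label{cor.obs}
Let $R$ be as in the first sentence of Theorem \ref{thm.obs}. Suppose that $R$ has a commutative retract $R'$ whose minimal presentation as a quotient of a polynomial algebra has a minimal relation of degree $\rho<2\ell/(d-1)$. Then $\uCM(R)$ has no tilting object.
\end{corollary}

\begin{proof}
By the theorem of Gulliksen and Schoeller \cite[Theorem 6.3.5]{Av}, the acyclic closure of $k$ over $R'$ is a minimal free resolution. The given relation contributes a divided power variable of homological degree $2$ and internal degree $\rho$. Its divided powers show that $\Tor^{R'}_{2n}(k,k)_{n\rho}\neq0$ for all $n$. By functoriality, $\Tor^{R'}(k,k)$ is a bigraded direct summand of $\Tor^R(k,k)$. Since $2n-(d-1)n\rho/\ell$ is unbounded above, Theorem \ref{thm.obs} applies.
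\end{proof}

\section{Examples}

In this section, we prove Theorem \ref{Ithm2} and settle three families completely.

Let $S=k[x_1,\dots,x_d]$ with $\deg x_i=w_i$, where $1\leq w_1\leq\dots\leq w_d$, so that $\ell=\sum_iw_i$. For a divisor $r\geq2$ of $d$, let $\mu_r\leq\SL(d,k)$ be the group of scalar matrices of order dividing $r$. The algebra $S*\mu_r$ is given by the quiver with vertex set $\ZZ/r\ZZ$ and arrows $x_1,\dots,x_d:i\to i+1$, subject to the commutativity relations. The idempotent $e$ is the vertex $0$. Every path of length $r-1$ meets this vertex, so $\dim_kS*\mu_r/(e)<\infty$.

The algebra $S^{\mu_r}$ is minimally generated by the products of $r$ variables. The relation
\[
x_1^r\cdot x_1^{r-2}x_2^2=(x_1^{r-1}x_2)^2
\]
is quadratic in these generators, so it is minimal. By Proposition \ref{prop.red} and Corollary \ref{cor.obs}, $\uCM(S^{\mu_r})$ can have a tilting object only if
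\begin{equation}\label{nec}
\ell\leq(d-1)\big((r-1)w_1+w_2\big).
\end{equation}

\begin{example}\label{ex.sharp}
Let $r=d\geq3$ and $b\geq1$, and take the weights $(1,\,b,\,b+d+1,\dots,b+d+1)$. Then
\[
\ell=(d-1)b+d^2-d-1>(d-1)(d-1+b).
\]
So \eqref{nec} fails, and $\uCM(S^{\mu_d})$ has no tilting object. On the other hand,
\[
t_p(S)\leq pw_d=\Big(1+\frac d\ell\Big)\frac{p\ell}{d-1},
\]
and $d/\ell\to0$ as $b\to\infty$. This proves Theorem \ref{Ithm2}(1). The smallest case is $d=3$ with weights $(1,1,5)$.
\end{example}

\begin{proposition}\label{prop.exact}
In each of the following cases, $\uCM(S^{\mu_r})$ has a tilting object if and only if the stated inequality holds.
\begin{enumerate}
\item $d=r=3$: \quad $w_3\leq3w_1+w_2$.
\item $d=4$ and $r=2$: \quad $w_3+w_4\leq2(w_1+w_2)$.
\item $d\geq4$ is even, $r=2$, and the weights are $(a,a,b,\dots,b)$ with $a\leq b$: \quad $b\leq2a$.
\end{enumerate}
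In case (3), a tilting object exists if and only if \eqref{bound} holds.
\end{proposition}

\begin{proof}
In each case the inequality is \eqref{nec}, so it is necessary. In case (3), it is also equivalent to $(d-1)b\leq\ell$, which is \eqref{bound}. So Theorem \ref{thm.main} gives sufficiency there.

For the other two cases, we use Theorem \ref{thm.height}. Label the simple $\mu_r$-modules $V_i$ by $i\in\ZZ/r\ZZ$, with $V_0$ trivial. For a suitable labelling, the Koszul complex shows that $\Ext^p(V_i(-t),V_j(-u))\neq0$ only if $j=i+p$ and $u-t$ is a sum of $p$ weights with distinct indices. For modules in $\cL$, we have $i,j\neq0$ and $u-t<\ell$, so $p<d$. The case $p=0$ of \eqref{height} is trivial.

In case (1), put $h(V_1(-t))=2t/\ell$ and $h(V_2(-t))=2(t-w_1)/\ell$. For $p=1$, we have $(i,j)=(1,2)$ and $u-t=w_\nu$ for some $\nu$, so the difference of the values of $h$ is $2(w_\nu-w_1)/\ell$. For $p=2$, we have $(i,j)=(2,1)$ and $u-t=\ell-w_\nu$, so the difference is $2-2(w_\nu-w_1)/\ell$. Thus \eqref{height} holds if $2(w_3-w_1)\leq\ell$, which is the stated inequality.

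In case (2), only $p=2$ occurs. By assumption, every sum of two weights with distinct indices lies in $[\ell/3,2\ell/3]$. So $h(V_1(-t))=3t/\ell$ satisfies \eqref{height}.
\end{proof}

We finish with counterexamples that are generated in degree $1$.

\begin{example}\label{ex.lie}
For $n\geq 4$, let $\fg_n$ be the graded Lie algebra with basis $x,z,y_1,\dots,y_n$, where $\deg x=\deg z=1$ and $\deg y_i=i$. Its only nonzero brackets of basis elements, up to antisymmetry, are $[x,y_i]=y_{i+1}$ for $i<n$.

For $d=6$, put $\fg=\fg_4$. For $d\geq7$, let $\fg$ be the extension of $\fg_{d-3}$ by a central element $w$ of degree $\varepsilon\in\{1,2\}$, where $\varepsilon$ is chosen so that $\binom{d-2}2+\varepsilon$ is even. If $\varepsilon=1$, we take the direct product. If $\varepsilon=2$, we set $[y_1,z]=w$. This defines a Lie algebra, because the coordinate functions of $y_1$ and $z$ vanish on $[\fg_{d-3},\fg_{d-3}]$, so that their wedge product is a $2$-cocycle.

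In all cases, $\fg$ has dimension $d$ and is generated in degree $1$. Its enveloping algebra $S=U(\fg)$ is a noetherian domain. It is AS-regular of dimension $d$, and its Gorenstein parameter $\ell$ is the sum of the degrees of a homogeneous basis of $\fg$ \cite[Section 2]{FV}. Thus $\ell=12$ for $d=6$, and $\ell=2+\binom{d-2}2+\varepsilon$ for $d\geq7$. So $\ell$ is even and $\ell>2(d-1)$.

Let $G=\{1,g\}$, where $g$ acts on $S_j$ by $(-1)^j$. Its homological determinant is $(-1)^\ell=1$. For $v\in S_1$, we have $v=ve+ev$ in $S*G$. Hence $S*G/(e)\cong k$, and $S^G$ is a graded isolated singularity by Proposition \ref{prop.red}.

The elements $x$ and $z$ span an abelian subalgebra of $\fg$, and the remaining basis elements span an ideal. So $k[x,z]$ is a $G$-equivariant retract of $S$, and $k[x^2,xz,z^2]$ is a retract of $S^G$. This retract has a minimal relation of degree $4<2\ell/(d-1)$. By Corollary \ref{cor.obs}, $\uCM(S^G)$ has no tilting object. This proves Theorem \ref{Ithm2}(2).
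\end{example}

\end{document}
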